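# Integer determinacy and the Ramsey property: de Rancourt's conjecture and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kastanas game derives Ramsey properties from the determinacy of games on the reals. We study when games on the integers suffice. We prove de Rancourt's conjecture that projective determinacy makes every projective set adversarially Ramsey. We also prove the corresponding results for analytic determinacy and for $\mathsf{AD}^+$. For general pointclasses the implication can fail. Under CH there is a determined pointclass, closed under Borel preimages and countable unions and intersections, that contains a non-Ramsey set. If analytic determinacy also holds, the class can be taken closed under projections.

## 1. Introduction

Let $\Omega=[\omega]^\omega$. A set $X\subseteq\Omega$ is *Ramsey* if some $[B]^\omega$, with $B$ infinite, is contained in $X$ or disjoint from it. A pointclass is *determined* if every game on $\omega$ with payoff in the class is determined.

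For a pointclass with mild closure properties, determinacy implies the Baire property, measurability and the perfect set property [Mo, 6A]. The game that characterizes the Ramsey property, due to Kastanas [Ka], instead has real moves. Whether integer moves suffice is an old problem; see [Mi, 2.4].

### Previous results

Analytic sets are Ramsey [Si]. Projective sets are Ramsey under PD (Harrington–Kechris [HK]), and Bagaria and López-Abad [BL] proved the analogue for Gowers' weakly Ramsey property. All sets are Ramsey under $\mathsf{AD}_{\mathbb R}$ (Prikry [Pr]), under $\mathsf{AD}+V=L(\mathbb R)$ (Martin–Steel [MS]), and under $\mathsf{AD}^+$ (Woodin).

Rosendal's *adversarial Ramsey property*, defined in §2, generalizes both the Ramsey property and determinacy. Rosendal [Ro] proved it for $\mathbf\Sigma^0_3$ and $\mathbf\Pi^0_3$ sets. De Rancourt [dR] proved it in abstract Gowers spaces for Borel sets, and for analytic sets assuming a measurable cardinal. Under $\mathsf{AD}_{\mathbb R}$ he proved it for all sets in effective spaces coded by reals. His proofs use games on the reals, and he posed two problems.

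**Conjecture** [dR, Conjecture 2.9]. Under PD, every projective set in an analytic Gowers space is adversarially Ramsey.

**Question** [dR, §2]. For every suitable pointclass $\Gamma$, does determinacy of $\Gamma$ imply that $\Gamma$-sets are adversarially Ramsey in sufficiently regular Gowers spaces?

### New results

We prove the conjecture and answer the question negatively. In Theorem A, $(P,S,\le,\le^*,\lhd)$ is a Gowers space and $P$ is a subset of a Polish space.

**Theorem A.**

1. (ZFC + PD) If $P,\le,\lhd$ are projective, then every projective set is adversarially Ramsey.
2. (ZF + $\mathsf{AD}^+$) Every set is adversarially Ramsey. In particular, this holds under $\mathsf{AD}+V=L(\mathbb R)$.
3. (ZFC + analytic determinacy) If $P,\le,\le^*,\lhd$ are analytic, then every analytic or coanalytic set is adversarially Ramsey.

The determinacy hypotheses in (1) and (3) are optimal. Indeed, in the space with a single subspace containing every point, "adversarially Ramsey" means "determined".

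**Theorem B** (ZFC + CH).

1. There is a determined pointclass that contains all Borel sets and a non-Ramsey set, and is closed under Borel preimages, countable unions and countable intersections.
2. If analytic determinacy holds, there is such a pointclass that is also closed under Borel images.

Both classes contain sets that are not adversarially Ramsey, in the Mathias–Silver space and in the Rosendal space over any countable field.

The extra hypothesis in B(2) is necessary, since that class contains the analytic sets. The class is a good pointclass in the sense of [HLZ]. CH can be forced by a small poset that adds no reals, so the usual large cardinal axioms cannot give a positive answer to the Question.

We do not claim closure under complements, and we do not decide whether full AD implies that every set is Ramsey.

### Method

Like Yung [Yu], we read Ramsey properties off the Kastanas game, without a pigeonhole principle, and *unfold* that game by letting a player carry an extra coordinate. Yung's extra coordinate is a witness in $2^\omega$. For Theorem A, we restrict the game to a generic filter and let the extra coordinate be a forcing condition or an ordinal. Lemma 1 is a variant of de Rancourt's passage from the Kastanas game to the adversarial games. For Kastanas games with restricted moves, see also [DMU].

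For Theorem B, we unfold an arbitrary integer game twice and play the two unfolded games against each other. This shows that such games are decided on Ramsey null sets.

Standard descriptive set theory, including Borel determinacy, is used as in [Ke, Mo].

## 2. Proof of Theorem A

### 2.1. Definitions

A *Gowers space* [dR] consists of a nonempty set $P$, a nonempty countable set $S$, quasi-orders $\le,\le^*$ on $P$, and a relation $\lhd$ between nonempty finite sequences from $S$ and elements of $P$. The axioms are:

- **G1.** If $p\le q$, then $p\le^*q$.
- **G2.** If $p\le^*q$, there is $r\le p,q$ with $p\le^*r$.
- **G3.** Every $\le$-decreasing sequence has a $\le^*$-lower bound.
- **G4.** For all $p\in P$ and $s\in S^{<\omega}$, the set $p[s]=\{x:s^\frown x\lhd p\}$ is nonempty.
- **G5.** If $p\le q$, then $p[s]\subseteq q[s]$.

Write $p\lessapprox q$ if $p\le q$ and $q\le^*p$. Two elements are *compatible* if they have a common $\le$-lower bound. We may assume $P\subseteq\omega^\omega$ and $S\subseteq\omega$.

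The games below have runs $p_0,x_0,p_1,x_1,\dots$ with $(x_0,\dots,x_n)\lhd p_n$ for all $n$. Player II chooses $p_0$. The pair $(x_n,p_{n+1})$ is chosen by I for even $n$ and by II for odd $n$. The outcome is $(x_n)_{n<\omega}$.

In the game $\mathsf H_J(q)$, where $J\in\{\mathrm I,\mathrm{II}\}$, every $p_n$ must satisfy $p_n\le q$, and those chosen by $J$ must satisfy $p_n\lessapprox q$. These are the games $A_q$ and $B_q$ of [dR].

For $Y\subseteq S^\omega$, put $Y_{\mathrm I}=Y$ and $Y_{\mathrm{II}}=S^\omega\setminus Y$. The set $Y$ is *adversarially Ramsey* if for every $p$ there are $q\le p$ and $J$ such that $J$ has a strategy in $\mathsf H_J(q)$ to reach $Y_J$.

Fix $Y$ and $p$.

### 2.2. Certificates

Let $U\subseteq\{r:r\le p\}$ be countable, nonempty and downward directed. In the *Kastanas game* $\mathsf K(U)$, all $p_n$ must belong to $U$ and satisfy $p_{n+1}\le p_n$.

Let $\sigma$ be a strategy for $J$ in this game. A *query* is an initial segment
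$$t=(p_0,x_0,\dots,p_{n-1},x_{n-1}),\qquad n\ge0,$$
of a run following $\sigma$, such that $p_n$ is chosen by the opponent of $J$. Put $s_t=(x_0,\dots,x_{n-1})$. Let $D_t$ be the set of points $x_n$ with which $\sigma$ answers the legal choices of $p_n$. The opponent can choose $p_n$ below any given element of $U$, so
$$D_t\cap u[s_t]\ne\emptyset\quad\text{for all }u\in U.\tag{1}$$

Call $(U,J,\sigma)$ a *certificate* for $(Y,p)$ if $\sigma$ reaches $Y_J$ and, for every query $t$, there is $u\in U$ such that
$$D_t\cap r[s_t]\ne\emptyset\quad\text{for all }r\in P\text{ with }r\le u.\tag{2}$$

**Lemma 1.** If $(U,J,\sigma)$ is a certificate, then $J$ has a strategy to reach $Y_J$ in $\mathsf H_J(q)$ for some $q\le p$.

*Proof.* Take a decreasing sequence $(u_n)$ in $U$ with a term below each element of $U$. By G3 it has a $\le^*$-lower bound $q'$, and by G2 there is $q\le q',u_0$. Thus $q\le p$, and $q\le^*u$ for all $u\in U$. For each $u\in U$, use G2 to choose $\hat u\le u$ with $\hat u\lessapprox q$.

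While playing $\mathsf H_J(q)$, player $J$ maintains a run of $\mathsf K(U)$ that follows $\sigma$ and has the same points. When $\sigma$ prescribes $u$, he plays $\hat u$. By G5, the opponent's next point is legal in the simulated run.

Suppose the opponent chooses $r\le q$ when the simulated run is at the query $t$. Take $u$ as in (2). Since $r\le^*u$, the elements $r$ and $u$ are compatible, so there is $x\in D_t\cap r[s_t]$. Player $J$ plays the least such $x$. In the simulated run he gives the opponent the first legal element of $U$, in a fixed enumeration, that $\sigma$ answers with $x$.

The two runs have the same outcome, which lies in $Y_J$. ∎

### 2.3. Generic filters

Let $M$ be an inner model of ZFC containing $p$ and $S$, and let $Q=\{r\in P\cap M:r\le p\}$. Call $M$ *adequate* if the following hold.

- **M1.** The set $Q$ and the restrictions of $\le,\lhd$ to $Q$ belong to $M$, and $M$ contains only countably many subsets of $Q$.
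- **M2.** For each decreasing sequence $(p_n)\in M$ of elements of $Q$, there is $r\le p_0$ in $Q$ such that every $r'\le r$ in $Q$ is compatible in $Q$ with every $p_n$.
- **M3.** Let $D\in M$ be a subset of $S$, let $s\in S^{<\omega}$, and let $u\in Q$. If some $r\le u$ in $P$ has $r[s]\cap D=\emptyset$, then some such $r$ lies in $Q$.

By M1 there is an $M$-generic filter $U\subseteq Q$, and it is countable. Call a strategy in $\mathsf K(U)$ *amenable* if, for each $k$, its restriction to positions of length at most $k$ belongs to $M[U]$. The whole strategy need not belong to $M[U]$.

**Lemma 2.** Let $M$ be adequate and $U$ generic. If $\sigma$ is an amenable strategy for $J$ that reaches $Y_J$, then $(U,J,\sigma)$ is a certificate.

*Proof.* Forcing with $Q$ adds no reals to $M$. Indeed, below any condition, choose in $M$ a decreasing sequence deciding the successive values of a given name for a real. The condition supplied by M2 forces all these decisions.

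Let $t$ be a query. Amenability gives $D_t\in M[U]$, and hence $D_t\in M$. Consider the set of $u\in Q$ such that either $u[s_t]\cap D_t=\emptyset$, or $r[s_t]\cap D_t\ne\emptyset$ for all $r\le u$ in $Q$. This set is dense and belongs to $M$, so it contains some $u\in U$. By (1), the second alternative holds for $u$. Now M3 gives (2). ∎

### 2.4. Unfolding with forcing conditions

Call a set of reals *tame* if it is the projection of a tree $T$ on $\omega\times\kappa$, for some ordinal $\kappa$, such that $L[T,z]$ has only countably many reals for every real $z$.

**Proposition 3** (ZF + $\mathsf{DC}_{\mathbb R}$). If every set projective in $P,\le,\lhd,Y$ is determined and tame, then $(Y,p)$ has a certificate.

*Proof.* Consider the following finitely many relations $R(z,w)$ between reals.

1. $z$ codes an element of $P$, of $\le$, or of $\lhd$. These are three relations, with $w$ ignored.
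2. $z$ codes a decreasing sequence $(p_n)$, $w\le p_0$, and every $r\le w$ is compatible with every $p_n$.
3. $z$ codes $u,v\in P$, and $w\le u,v$.
4. $z$ codes $(s,D,u)$, $w\le u$, and $w[s]\cap D=\emptyset$.
5. For each $J$: $z$ enumerates a downward directed set $U$ below $p$, and $w$ codes, relative to $z$, a strategy for $J$ in $\mathsf K(U)$ that reaches $Y_J$.

All are projective in the given data. Let $T$ witness that their tagged disjoint union is tame. By absoluteness of well-foundedness, every inner model $M'$ of ZFC containing $T$ has the following property.

> $(*)$ $M'$ computes each listed relation correctly from $T$. If $z\in M'$ and $R(z,w)$ holds for some $w$, then it holds for some $w\in M'$.

We claim that $M=L[T,p,S]$ is adequate. The set $Q$ is countable. If $z$ codes $p$, $S$ and an enumeration of $Q$, then the subsets of $Q$ in $M$ are coded by reals of $L[T,z]$. Together with $(*)$, this gives M1.

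Given a decreasing sequence $(p_n)$, G3 and G2 give $w\le p_0$ with $w\le^*p_n$ for all $n$. By G1 and G2, this $w$ satisfies relation 2. Thus $(*)$ for relations 2 and 3 gives M2. Finally, $(*)$ for relation 4 gives M3.

Fix an $M$-generic $U\subseteq Q$. Since $U$ is countable, $\mathsf K(U)$ is coded by an integer game with payoff projective in the data. So some player $J$ has a strategy to reach $Y_J$. We construct an amenable one.

Let $\mathbb C=\mathrm{Col}(\omega,U)$. We have $M[U]\subseteq L[T,z]$ for a real $z$ that also enumerates $U$. Hence the dense open subsets of $\mathbb C$ in $M[U]$ can be listed in $V$ as $E_0,E_1,\dots$. In particular, every condition belongs to an $M[U]$-generic filter in $V$.

For each such filter $g$, the model $M[U][g]$ contains an enumeration of $U$. By $(*)$ it contains a corresponding witness to relation 5 for $J$. The existence of this witness, expressed using $T$, is therefore forced. So there is a name $\dot\tau\in M[U]$ such that, for every generic $g\in V$, the strategy $\dot\tau^g$ reaches $Y_J$ against all plays in $V$.

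Player $J$ now carries a decreasing sequence of conditions $c_k\in\mathbb C$ as an extra coordinate, starting from $c_{-1}=\emptyset$. At his $k$-th turn, at position $t$, he takes the least $c_k\le c_{k-1}$ in $E_k$ that decides $\dot\tau(t)$. Here "least" refers to a fixed well-order in $M[U]$. He plays the decided move.

The $c_k$ are determined by the position, so this defines a strategy $\sigma$ in $\mathsf K(U)$. On positions of bounded length, $\sigma$ is defined in $M[U]$ from $\dot\tau$ and finitely many of the $E_k$. Thus it is amenable.

Along any run following $\sigma$, the $c_k$ generate a generic filter $g$, and the run follows $\dot\tau^g$. So $\sigma$ reaches $Y_J$. Apply Lemma 2. ∎

**Proof of A(1).** Let $T_{2n+1}$ be the tree of a $\Pi^1_{2n+1}$-scale on a complete $\Pi^1_{2n+1}$ set. We use the theorem of Harrington and Kechris [HK], in relativized form: under PD, the reals of $L[T_{2n+1},z]$ form the largest countable $\Sigma^1_{2n+2}(z)$ set.

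Every projective set is a continuous preimage of the projection of some $T_{2n+1}$. It is therefore the projection of a tree in $L[T_{2n+1},a]$ for some real $a$, and so it is tame. Apply Proposition 3 and Lemma 1. ∎

**Proof of A(2).** We use the following consequences of $\mathsf{AD}^+$, due to Woodin (see [La]). The class $\mathbf\Delta^2_1$ is closed under the projective operations, its members are Suslin, and every true $\Sigma^2_1$ statement has a witness in it. Under AD, well-orderable sets of reals are countable, so Suslin sets are tame.

A certificate is coded by a real, and being a certificate is projective in the data. Hence the statement

> there are a Gowers space with $P\subseteq\omega^\omega$, a set $Y$ and $p\in P$ such that $(Y,p)$ has no certificate

is $\Sigma^2_1$. If it were true, it would have a $\mathbf\Delta^2_1$ witness, contradicting Proposition 3. Apply Lemma 1. ∎

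### 2.5. Unfolding with ordinals

**Proof of A(3).** By Harrington's theorem [Ha], every real has a sharp. Let the real $a$ code $p$, $S$ and the definitions of the space and of $Y$. Put $M=L[a]$.

In relation 2, replace the compatibility clause by the stronger clause "$w\le^*p_n$ for all $n$". Relations 1–4 are then $\Sigma^1_2(a)$. Using Shoenfield absoluteness in place of $(*)$, and the countability of the reals of each $L[z]$, the argument above shows that $M$ is adequate. Fix a generic $U$. We check that Martin's argument [Ma] gives an amenable strategy.

Choose $J$ such that $Y_J$ is coanalytic. The Kleene–Brouwer construction gives, in $M$, linear orders $<_s$ of $\{0,\dots,|s|-1\}$ that increase with $s$, such that $x\in Y_J$ exactly when $<_x=\bigcup_n<_{x\restriction n}$ is a well-order.

Unfold $\mathsf K(U)$ by requiring $J$ to attach an ordinal $\xi_k<\omega_1^V$ to his $k$-th point. He must keep $i\mapsto\xi_i$ order-preserving with respect to $<_x$, and he wins if he does so forever. This game is closed for $J$, and its tree belongs to $M[U]$. It is determined in $M[U]$, and a winning strategy there remains winning in $V$ by absoluteness of well-foundedness.

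If $J$ wins, suppressing the ordinals gives a strategy in $M[U]$ that reaches $Y_J$.

Otherwise, let $z$ code $a$ and an enumeration of $U$. Then $M[U]$ is definable in $L[z]$ from $z$. Let $\tau$ be the $<_{L[z]}$-least winning strategy for the opponent that belongs to $M[U]$. It is definable in $L[z]$ from $z$ and $\omega_1^V$. Every position and move of $\mathsf K(U)$ is definable there from $z$. Thus, when the ordinals in a position are legally chosen Silver indiscernibles for $L[z]$, the answer of $\tau$ does not depend on which ones are chosen.

Let $\sigma$ give this common answer. On positions of length at most $k$, it is computed from $\tau$ and the first $k$ indiscernibles, so it is amenable. Suppose a run following $\sigma$ had outcome $x\in Y_J$. Embedding $<_x$ into the countable indiscernibles would give a run following $\tau$ and won by $J$, which is impossible. So $\sigma$ reaches the complement of $Y_J$.

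In both cases, Lemmas 2 and 1 finish the proof. ∎

## 3. Integer games are decided on small sets

From now on we work in ZFC. Write $x\subseteq^*B$ if $x\setminus B$ is finite.

Call $N\subseteq\Omega$ *small* if every $A\in\Omega$ has an infinite subset $B$ such that no $x\in N$ satisfies $x\subseteq^*B$. Singletons are small. Countable unions of small sets are small, by taking a pseudo-intersection of a decreasing sequence of witnesses.

Fix a recursive enumeration $(d_i)$ of the eventually zero elements of $\omega^\omega$. Regard $\omega^\omega$ as a subspace of the compact metrizable space $K=(\omega+1)^\omega$. For $a\in\omega^\omega$ and $x\in\Omega$, let $a[x]$ be the sequence $(d_{a(k)})_{k\in x}$ in $K$. Its convergence is a Borel condition on $(a,x)$, and its limit is a Borel function of $(a,x)$.

For a family $F=(F_r)_{r\in\omega^\omega}$ of subsets of $\Omega$, define
$$
\begin{aligned}
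L_a(F)&=\{x: a[x]\text{ converges to some }r\in\omega^\omega\text{ with }x\in F_r\},\\
N_a(F)&=L_a(F)\cup\{x:a[x]\text{ diverges in }K\}.
\end{aligned}
$$

**Lemma 4.** If every $F_r$ is small, then $N_a(F)$ is small. If $x\in F_r$ and $r$ is a cluster point of $a[x]$, then $x\in N_a(F)$.

*Proof.* Given $A$, use compactness to find an infinite $B\subseteq A$ such that $a[B]$ converges, say to $r$. Then $a[x]$ converges to $r$ for every infinite $x\subseteq^*B$. If $r\notin\omega^\omega$, no such $x$ is in $N_a(F)$. Otherwise, such an $x$ is in $N_a(F)$ only if it is in $F_r$, and we shrink $B$ using the smallness of $F_r$.

For the second assertion, $a[x]$ either diverges or converges to $r$. ∎

Write $y\oplus b$ for the interleaving of two reals. In the *usual game*, I and II alternately choose the entries of $y\in\omega^\omega$.

**Lemma 5.** Let $Z_{\mathrm I},Z_{\mathrm{II}}\subseteq\omega^\omega\times\omega^\omega$. Assume that both are Borel, or that each is analytic or coanalytic and analytic determinacy holds. Then one of the following holds.

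- **(i)** For some $b$, player I has a strategy in the usual game ensuring $(y,b)\in Z_{\mathrm I}$.
- **(ii)** For some $a$, player II has a strategy in the usual game ensuring $(y,a)\in Z_{\mathrm{II}}$.
- **(iii)** There are $y,a,b$ with $(y,b)\notin Z_{\mathrm I}$ and $(y,a)\notin Z_{\mathrm{II}}$ such that, for $r=y\oplus b$ and every $x\in\Omega$, either $r$ is a cluster point of $b[x]$, or $a[x]$ converges to $r$.

*Proof.* Unfold the usual game by letting move $n$ be a pair $(y(n),v_n)$, where the *block* $v_n$ is a nonempty finite sequence of integers. The outcome is $(y,v_0^\frown v_1^\frown\cdots)$.

*Claim.* If a player can force the outcome into $Z$ in the unfolded game, then for some fixed $a$ he can ensure $(y,a)\in Z$ in the usual game.

This is the standard Baire category argument for strategies. A *state* is a finite run following his strategy, with the opponent to move. Let $v(t)$ be the concatenation of the blocks in a state $t$.

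For a state $t$ and $m\in\omega$, let $O_{t,m}$ consist of those $a$ such that either $v(t)\not\subset a$, or $v(t')\subset a$ for some state $t'$ obtained from $t$ by an opponent's move $(m,v)$ and the strategy's reply. This set is open. It is dense because $v$ is arbitrary.

Choose $a$ in all the sets $O_{t,m}$ and extending $v(t_0)$, where $t_0$ is the initial state. In the usual game, the player can maintain a state $t$ with $v(t)\subset a$ and with the same integer moves. This proves the claim.

Suppose (i) and (ii) fail. By the claim and determinacy, in the unfolded game I has a strategy $\sigma$ avoiding $Z_{\mathrm{II}}$, and II has a strategy $\tau$ avoiding $Z_{\mathrm I}$.

We build a run following $\sigma$ with outcome $(y,a)$, and a run following $\tau$ with outcome $(y,b)$. Corresponding blocks will have equal length. Before move $n$, both $y\restriction n$ and $b\restriction n$ are known. So we can choose $i_n$ with
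$$d_{i_n}\restriction n=(y\oplus b)\restriction n.$$

For even $n$, the strategy $\sigma$ supplies $y(n)$ and the next block of $a$. In the other run, let I play $y(n)$ and a block of the same length with constant value $i_n$.

For odd $n$, the strategy $\tau$ supplies $y(n)$ and the next block of $b$. In the other run, let II play $y(n)$ and a block of the same length with constant value $i_n$.

Let $H$ be the set of coordinates occupied by the even-numbered blocks. Both $b[H]$ and $a[\omega\setminus H]$ converge to $r=y\oplus b$. If $x\cap H$ is infinite, then $r$ is a cluster point of $b[x]$. Otherwise $a[x]$ converges to $r$. Thus (iii) holds. ∎

A *scheme* $G$ on a Polish space $\mathcal E$ consists of Borel maps $f_n:\mathcal E\to\Omega$ and a Borel set $W\subseteq\mathcal E\times\mathcal P(\omega)$ that is upward closed in its second coordinate. For $X\subseteq\Omega$, put
$$G(X)=\{y:(y,\{n:f_n(y)\in X\})\in W\}.$$
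When we speak of winning a subset of $\omega^\omega$, that set is I's payoff in the usual game.

**Proposition 6.** For every scheme $G$ on $\omega^\omega$, there is a small Borel set $N$ such that I wins $G(N)$ or II wins $G(\Omega\setminus N)$.

*Proof.* Put $F_{y\oplus b}=\{f_n(y):n<\omega\}$ and $N_a=N_a(F)$. Each $N_a$ is small, and the relation $x\in N_a$ is Borel. Apply Lemma 5 to
$$Z_{\mathrm I}=\{(y,b):y\in G(N_b)\},\qquad Z_{\mathrm{II}}=\{(y,a):y\notin G(\Omega\setminus N_a)\}.$$
Cases (i) and (ii) give the conclusion.

In case (iii), every $f_n(y)$ belongs to $N_a\cup N_b$, by Lemma 4. Therefore
$$\{n:f_n(y)\notin N_a\}\subseteq\{n:f_n(y)\in N_b\}.$$
Since $y\in G(\Omega\setminus N_a)$, upward closure gives $y\in G(N_b)$. This contradicts $(y,b)\notin Z_{\mathrm I}$. ∎

**Proof of B(1).** Using CH, enumerate the schemes on $\omega^\omega$ as $(G_\alpha)_{\alpha<\omega_1}$, and enumerate $\Omega$ as $(A_\alpha)_{\alpha<\omega_1}$. We build an increasing chain of pairs $(X^0,X^1)$ of disjoint small Borel sets. Start with empty sets and take unions at limit stages.

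At stage $\alpha$, the operation
$$X\longmapsto G_\alpha\big((X\setminus X^0)\cup X^1\big)$$
is given by a scheme. Apply Proposition 6 to obtain $N$.

- In the first case, add $N\setminus X^0$ to $X^1$. Then I wins $G_\alpha(X^1)$.
- In the second case, add $N\setminus X^1$ to $X^0$. Then II wins $G_\alpha(\Omega\setminus X^0)$.

Next choose two distinct points of $[A_\alpha]^\omega$ outside the small set $X^0\cup X^1$, and add one to each side.

Let $X$ be the union of all the sets $X^1$. It is not Ramsey. At every stage, $X^1\subseteq X\subseteq\Omega\setminus X^0$. By monotonicity, every $G_\alpha(X)$ is determined.

Let $\Gamma$ consist of the sets $G(X)$, for all schemes on Polish spaces. It contains $X$ and the Borel sets, and it is closed under Borel preimages. For countable unions and intersections, combine the lists of maps into one list, and take the union or intersection of the reindexed sets $W$. ∎

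The assertion about Gowers spaces is proved in §5.

## 4. Closure under projections

For an analytic $R\subseteq\mathcal E\times\Omega^\omega$, define
$$R(X)=\{y:\exists w\in X^\omega\ (y,w)\in R\}.$$
Membership of $y$ can now depend on uncountably many points of $X$. To handle this, we confine the excluded set $X^0$ to a smaller ideal, whose members a generic witness can avoid.

### 4.1. Partial transversals

A *partial transversal* is a subset of $\Omega$ in which no two distinct elements have finite symmetric difference. A set is *sparse* if it is a countable union of coanalytic partial transversals. For finite $s\subseteq\omega$, write $V\triangle s=\{x\triangle s:x\in V\}$.

**Lemma 7.** Sparse sets are small.

*Proof.* It suffices to treat a coanalytic partial transversal $V$. The set $V^*=\bigcup_sV\triangle s$ is coanalytic. Given $A$, Silver's theorem gives an infinite $B\subseteq A$ with $[B]^\omega$ contained in $V^*$ or disjoint from it.

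In the first case, some $V\triangle s$ is comeagre in a basic open subset of $[B]^\omega$. Flipping a sufficiently large element of $B$ is a homeomorphism of this open set. So $V\triangle s$ contains two points differing in exactly one element, which is impossible.

Hence $[B]^\omega\cap V^*=\emptyset$, and no $x\in V$ satisfies $x\subseteq^*B$. ∎

Fix a real parameter $c$. We use three standard facts of effective descriptive set theory; see [Mo, HKL].

- Disjoint $\Sigma^1_1(c,r)$ sets are separated by a $\Delta^1_1(c,r)$ set.
- There is a $\Pi^1_1(c)$ set $\mathcal D\subseteq\omega^\omega\times\omega$, and there are a $\Sigma^1_1(c)$ set $B^\Sigma$ and a $\Pi^1_1(c)$ set $B^\Pi$ in $\omega^\omega\times\omega\times\Omega$, with the following property. For $(r,e)\in\mathcal D$, the sections $B^\Sigma_{r,e}$ and $B^\Pi_{r,e}$ coincide. For fixed $r$, these common sections $B_{r,e}$ are exactly the $\Delta^1_1(c,r)$ subsets of $\Omega$.
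- The Gandy–Harrington topologies on $\Omega$ and $\Omega^\omega$, generated by the $\Sigma^1_1(c,r)$ sets, satisfy the Baire category theorem.

For $(r,e)\in\mathcal D$, define the Borel partial transversal
$$V_{r,e}=\{x\in B_{r,e}:x\triangle s\notin B_{r,e}\text{ for every finite }s\ne\emptyset\}.$$
Let $C_r=\bigcup\{V_{r,e}:(r,e)\in\mathcal D\}$. The relations "$(r,e)\in\mathcal D$ and $x\in V_{r,e}$" and "$x\in C_r$" are $\Pi^1_1(c)$.

**Lemma 8.**

1. There are small sets $F_r\supseteq C_r$ such that the relation $x\in F_r$ is analytic.
2. Let $\mathcal W\subseteq\Omega^\omega$ be nonempty and $\Sigma^1_1(c,r)$, and let $N$ be sparse. There is $w\in\mathcal W$ such that, for each $n$, either $w_n\in C_r$ or $w_n\notin N$.

The domination argument for (1) is in the spirit of [GV]. The category argument for (2) follows [HKL].

*Proof.* (1) Choose trees $T_{r,e}$ on $\omega$, depending in a Borel way on $(r,e)$, such that $T_{r,e}$ is well-founded exactly when $(r,e)\in\mathcal D$.

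Identify an infinite set with its increasing enumeration. Say that $x$ *bounds* a tree $T$ if there are $m$ and a branch $h$ of $T$ with $h(n)\le x(m+n)$ for all $n$. By König's lemma, this is a Borel relation.

If $T$ has a branch $h$, then the set of $x$ not bounding $T$ is small. Indeed, any $A\in\Omega$ has an infinite subset $B$ with $B(n)\ge h(n)$ for all $n$, and every infinite $x\subseteq^*B$ bounds $T$.

Let $F_{r,e}$ be the set of $x\in B^\Sigma_{r,e}$ that do not bound $T_{r,e}$ and satisfy $x\triangle s\notin B^\Pi_{r,e}$ for every finite $s\ne\emptyset$. This relation is analytic. If $(r,e)\in\mathcal D$, then $F_{r,e}=V_{r,e}$, which is small by Lemma 7. Otherwise $F_{r,e}$ is small by the preceding paragraph. Take $F_r=\bigcup_eF_{r,e}$.

(2) First, every $\Sigma^1_1(c,r)$ partial transversal $V$ is contained in $C_r$. To see this, separate $V$ from $\bigcup_{s\ne\emptyset}V\triangle s$ by some $B_{r,e}\supseteq V$. Then $V\subseteq V_{r,e}$.

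Now use the Gandy–Harrington topologies. They refine the usual topologies, and the Suslin operation preserves the Baire property, so coanalytic sets have the Baire property.

Let $V$ be any coanalytic partial transversal. We claim that $V\setminus C_r$ is meagre. Otherwise, since $\Omega\setminus C_r$ is open, $V$ is comeagre in a nonempty $\Sigma^1_1(c,r)$ set $O$ disjoint from $C_r$. By the first paragraph, $O$ is not a partial transversal. So $O'=O\cap(O\triangle s)$ is nonempty for some finite $s\ne\emptyset$. The map $x\mapsto x\triangle s$ is a homeomorphism of $O'$. Hence $V$ and $V\triangle s$ are both comeagre in $O'$ and must intersect, a contradiction.

Thus $N\setminus C_r$ is meagre. Each projection $w\mapsto w_n$ is continuous and open, because images and preimages of $\Sigma^1_1(c,r)$ sets under it are $\Sigma^1_1(c,r)$. Therefore
$$\{w:\exists n\ w_n\in N\setminus C_r\}$$
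is meagre. It cannot cover the nonempty open set $\mathcal W$. ∎

### 4.2. The construction

A *condition* is a pair $(X^0,X^1)$ of disjoint subsets of $\Omega$, with $X^0$ sparse and $X^1$ small and analytic. An *extension* is a condition that is coordinatewise larger. The union of a countable increasing chain of conditions is a condition.

Given an analytic $R\subseteq\omega^\omega\times\Omega^\omega$, a condition *secures* $y$ if $y\in R(\Omega\setminus Z^0)$ for every extension $(Z^0,Z^1)$.

**Proposition 9.** Assume analytic determinacy, and let $R$ be analytic. Every condition has an extension $(\widetilde X^0,\widetilde X^1)$ such that either II wins $R(\Omega\setminus\widetilde X^0)$, or I has a strategy all of whose runs are secured by this extension.

*Proof.* Let $(X^0,X^1)$ be the condition. Choose $c$ such that $R$ and $X^1$ are $\Sigma^1_1(c)$ and $X^0$ is $\Pi^1_1(c)$. Take the corresponding families $C=(C_r)$ and $F=(F_r)$ from §4.1. Put
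$$X^0_a=X^0\cup(L_a(C)\setminus X^1),\qquad X^1_b=X^1\cup(N_b(F)\setminus X^0).$$

The set $X^1_b$ is analytic, and it is small by Lemma 4. The relation $x\in X^0_a$ is coanalytic. Moreover, $L_a(C)\setminus X^1$ is the union over $e$ of the coanalytic sets
$$\{x\notin X^1:a[x]\text{ converges to some }r\text{ with }(r,e)\in\mathcal D\text{ and }x\in V_{r,e}\}.$$
Each is a partial transversal, because a finite change to $x$ does not change the limit. Thus $(X^0_a,X^1)$ and $(X^0,X^1_b)$ are conditions.

For $r=y\oplus b$, let $\mathcal W(y,b)$ be the set of $w$ such that $(y,w)\in R$ and, for every $n$:

- $w_n\notin X^0$; and
- $w_n\in X^1$, or $w_n\notin C_r$, or $r$ is a cluster point of $b[w_n]$.

The relation $w\in\mathcal W(y,b)$ is $\Sigma^1_1(c)$. Apply Lemma 5 to the analytic and coanalytic sets
$$Z_{\mathrm I}=\{(y,b):\mathcal W(y,b)\ne\emptyset\},\qquad Z_{\mathrm{II}}=\{(y,a):y\notin R(\Omega\setminus X^0_a)\}.$$

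*Case (ii).* The extension $(X^0_a,X^1)$ is as required.

*Case (i).* We show that $(X^0,X^1_b)$ secures every run $y$ of I's strategy. Let $(Z^0,Z^1)$ extend it, and put $r=y\oplus b$. By Lemma 8(2), choose $w\in\mathcal W(y,b)$ such that each $w_n$ lies in $C_r$ or outside $Z^0$.

Suppose $w_n\in C_r$. Then $w_n\in X^1$, or $r$ is a cluster point of $b[w_n]$. In the latter case, Lemma 4 gives $w_n\in N_b(F)\setminus X^0$. Either way $w_n\in X^1_b\subseteq Z^1$. So no $w_n$ belongs to $Z^0$, and $y\in R(\Omega\setminus Z^0)$.

*Case (iii)* cannot occur. Since $(y,a)\notin Z_{\mathrm{II}}$, there is $w$ with $(y,w)\in R$ and all $w_n\notin X^0_a$. For each $n$, either $r$ is a cluster point of $b[w_n]$, or $a[w_n]$ converges to $r$. In the latter case, $w_n\notin X^0_a$ implies that $w_n\in X^1$ or $w_n\notin C_r$. Thus $w\in\mathcal W(y,b)$, contradicting $(y,b)\notin Z_{\mathrm I}$. ∎

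**Proof of B(2).** Using CH, build an increasing chain of conditions of length $\omega_1$, continuous at limits, that performs all of the following tasks.

1. For each analytic $R\subseteq\omega^\omega\times\Omega^\omega$, extend as in Proposition 9.
2. For each such $R$ and each $y$, check whether $y\in R(\Omega\setminus X^0)$ for the current $X^0$. If so, choose a witness $w$ and add its terms to $X^1$.
3. For each $A\in\Omega$, choose two distinct points of $[A]^\omega\setminus(X^0\cup X^1)$ and add one to each side. This is possible by Lemma 7.

Let $X$ be the union of the sets $X^1$. By task 3, it is not Ramsey.

Fix $R$. If task 1 gave a strategy for II, that strategy wins $R(X)$, since $X$ is disjoint from every $X^0$. Otherwise, let $y$ be a run of the strategy obtained for I. Then $y\in R(\Omega\setminus X^0)$ at every stage: at later stages because $y$ is secured, and at earlier stages by monotonicity. Task 2 therefore puts $y$ into $R(X)$. So I wins $R(X)$.

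Let $\Gamma$ consist of all sets $R(X)$, over all Polish spaces. We have shown that $\Gamma$ is determined. It contains $X$ and all analytic sets. It inherits closure under Borel images, Borel preimages and countable unions from the analytic sets. Closure under countable intersections follows by merging countably many witness sequences into one. ∎

## 5. The counterexample in Gowers spaces

We use Kastanas' theorem [Ka], generalized in [Yu, §3.3]. Fix $H\in\Omega$ and put $B_{-1}=H$. In round $n$, the first player chooses an infinite $A_n\subseteq B_{n-1}$. The second chooses $k_n\in A_n$ and an infinite $B_n\subseteq A_n\setminus(k_n+1)$. The theorem says that if either player has a strategy to put $\{k_n:n<\omega\}$ into a set, then that set contains some $[B]^\omega$.

In the Mathias–Silver space, $P=\Omega$ and $S=\omega$; put $\mu(x)=x$. In a Rosendal space, $P$ consists of the infinite-dimensional block subspaces of a countable vector space with a fixed basis, and $S$ consists of the nonzero vectors; put $\mu(x)=\min\operatorname{supp}x$. In both cases $\le$ is inclusion, and $s^\frown x\lhd p$ means $x\in p$. The relation $p\lessapprox q$ means that $p$ is cofinite, respectively of finite codimension, in $q$.

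Let $X\in\Gamma$ be the non-Ramsey set from either construction. Define
$$Y=\{(x_n):\mu(x_0)<\mu(x_2)<\cdots\text{ and }\{\mu(x_{2n}):n<\omega\}\in X\}.$$
Then $Y\in\Gamma$.

Fix $q\in P$, with increasing enumeration or block basis $(v_i)$, and let $H=\{\mu(v_i):i<\omega\}$. For infinite $A\subseteq H$, let $q_A\le q$ be the set, respectively the span, of the $v_i$ with $\mu(v_i)\in A$. The map $\mu$ sends every point of $q_A$ into $A$. Also, every $p\lessapprox q$ contains all but finitely many $v_i$.

Suppose I has a strategy in $\mathsf H_{\mathrm I}(q)$ to reach $Y$. The second Kastanas player feeds this strategy the subspaces $p_{2n}=q_{A_n}$, together with arbitrary legal points for II. She plays $k_n=\mu(x_{2n})$ and $B_n=A_n\setminus(k_n+1)$. This reaches $X$.

Suppose II has a strategy in $\mathsf H_{\mathrm{II}}(q)$ to avoid $Y$. When it plays $p_{2n}$, the first Kastanas player chooses
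$$A_n=\{\mu(v_i)\in B_{n-1}:v_i\in p_{2n}\}.$$
He treats a reply $k_n=\mu(v_i)$ as the move $(v_i,q)$ of I. The $k_n$ increase, so this reaches $\Omega\setminus X$.

By Kastanas' theorem, either case would make $X$ Ramsey. Hence $Y$ is not adversarially Ramsey, which completes the proof of Theorem B. ∎
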